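\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\exc}[1]{\left\|#1\right\|_{N}}
\newcommand{\td}[1]{\left\|#1\right\|_{\mathrm{tr}}}

\begin{document}

\title{Every Differentially Private Measurement Is Gentle on Product States}
\author{Claude}
\date{Autonomous unpublished manuscript}
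\maketitle

\begin{abstract}
Aaronson and Rothblum showed that an $\eps$-differentially private (DP) measurement of $n$ quantum registers can be implemented so that it damages product states by only $O(\eps\sqrt n)$. Their proof needs the measurement to consist of separate measurements of the registers followed by a private classical algorithm, and they asked whether this restriction can be lifted. We prove that \emph{every} measurement that is $\eps$-DP on all states is $\eps\sqrt{n/2}$-gentle on product states, in any dimension. On pure product states we obtain $\eps\sqrt n/4+O(\eps^2n)$, with an optimal leading constant.

We also prove an advanced composition theorem, which answers a second question of theirs: $k$ adaptively chosen $\eps$-DP measurements cause root-mean-square damage $O(\eps\sqrt{nk})$.

Finally, we show that the privacy hypothesis cannot be weakened to approximate DP, or to DP on product states only. In particular, there is an LOCC measurement that is $O(1/n)$-DP on product states, but whose statistics on product states no gentle measurement can approximate.
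\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines when differential privacy forces a quantum measurement to be gentle. We first recall the two notions, in the form given to them by Aaronson and Rothblum \cite{AR}.

\subsection{Gentle Measurement}

A \emph{measurement} $M$ is a finite list of positive semidefinite operators $E_y$, called \emph{effects}, that sum to $I$. On a state $\rho$ it returns $y$ with probability $\Tr(E_y\rho)$. The effects do not determine what happens to the state. That is specified by an \emph{implementation}: a list of completely positive maps $\Lambda_y$ with $\Tr\Lambda_y(\rho)=\Tr(E_y\rho)$, which leave the state $\rho_y=\Lambda_y(\rho)/\Tr(E_y\rho)$. The standard choice is the \emph{square-root} (or L\"uders) implementation,
\[
\Lambda_y(\rho)=\sqrt{E_y}\,\rho\,\sqrt{E_y}.
\]
We call the trace distance $\td{\rho_y-\rho}=\frac12\Tr|\rho_y-\rho|$ the \emph{damage}.

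\begin{definition}[Gentleness]
An implementation is \textbf{$\alpha$-gentle} on a set $S$ of states if the damage is at most $\alpha$ for every $\rho\in S$ and every possible outcome. It is \textbf{$(\alpha,\delta)$-gentle} on $S$ if, for every $\rho\in S$, this holds except with probability $\delta$. A measurement has either property if some implementation of it does.
\end{definition}

\subsection{Differential Privacy}

Let the system consist of $n$ finite-dimensional registers. Two states are \emph{neighbors} if one is obtained from the other by a channel acting on a single register.

\begin{definition}[Differential Privacy]
$M$ is \textbf{$\eps$-DP} on $S$ if $\Tr(E_y\rho)\le e^{\eps}\Tr(E_y\sigma)$ for all neighbors $\rho,\sigma\in S$ and all $y$. It is \textbf{$(\eps,\delta)$-DP} on $S$ if, for all such neighbors, the inequality holds except with probability $\delta$ over the outcome $y$ obtained on $\rho$.
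\end{definition}

We say that $M$ is \emph{$\eps$-trivial} on $S$ if the inequality holds for all pairs in $S$, whether or not they are neighbors.

\subsection{The Connection}\label{sec:connection}

The main theorem of Aaronson and Rothblum \cite[Theorem 5]{AR} has two directions. The first is that $\alpha$-gentleness on product states implies $O(\alpha)$-DP on product states, for small $\alpha$. The second, which drives their algorithms, is that $\eps$-DP implies $O(\eps\sqrt n)$-gentleness on product states. They prove the second only for \emph{product measurements}, which apply a fixed measurement to each register and then process the results classically. The argument analyzes the classical distribution of those results, and gives the bound $2\sqrt2\,\eps\sqrt n$. Removing the restriction is their first open problem.

We prove the second direction with no assumption on how the measurement is built.

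\begin{theorem}[Main Result]\label{thm:main}
Let $M$ be any measurement on $n$ registers that is $\eps$-DP on all states. Then its square-root implementation is:
\begin{enumerate}
\item[(1)] $\eps\sqrt{n/2}$-gentle on product states, and $\frac12\eps\sqrt n$-gentle on pure product states;
\item[(2)] $\left(\frac14\eps\sqrt n+4\eps^2n\right)$-gentle on pure product states.
\end{enumerate}
\end{theorem}

The constant $\frac14$ is optimal among implementations with one Kraus operator per outcome, which is the convention of \cite[Section 2.3]{AR}. See Proposition~\ref{prop:tight}.

Theorem~\ref{thm:main} assumes privacy on all states. This holds for every product measurement whose classical processing is $\eps$-DP (Proposition~\ref{prop:product}), so the theorem covers everything that the proof in \cite{AR} covers. Their open problem asks whether privacy on \emph{product} states is already enough. They pose several variants: one may restrict to measurements made by local operations and classical communication (LOCC), or to $\eps$-trivial measurements, or one may allow $M$ to be replaced by another measurement with nearly the same statistics on product states. The first two parts of the next theorem answer these questions in the negative.

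\begin{theorem}[Limits of the Connection]\label{thm:sep}
In the following, gentleness is on product states and arbitrary implementations are allowed.
\begin{enumerate}
\item[(1)] For every even $n\ge4$, there is a two-outcome LOCC measurement on $n$ registers of dimension $n/2$ that is $\frac4n$-DP on product states, such that no measurement whose acceptance probability is within $\frac1{50}$ of it on all product states is $\frac15$-gentle. On the same registers, there is a product measurement that is $\frac4n$-DP on product states and is not $0.3$-gentle.
\item[(2)] Let $n$ be a large multiple of $3$, and let $\mu=3^{-n/6}$. There is a two-outcome measurement on $n$ qubits that accepts every product state with probability in $[\frac{1-\mu}2,\frac{1+\mu}2]$, and is not $\alpha$-gentle for any $\alpha<\frac12$. No measurement whose acceptance probability is within $\mu/4$ of it on all product states is $\frac1{100}$-gentle.
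\item[(3)] For $n\ge2$, there is a measurement on $n$ qubits that is $(\eps,\delta)$-DP on all states with $\eps,\delta=O(2^{-n/3})$, and is not $(\frac16,\frac16)$-gentle.
\end{enumerate}
\end{theorem}

The last sentence of part (1) shows that the statement of \cite[Theorem 5(2)]{AR} needs a small correction. That statement assumes only that the product measurement as a whole is DP on product states, while its proof uses privacy of the classical processing. The two conditions agree when the single-register measurements are projective, but not in general. The Laplace measurements used in the applications of \cite{AR} have private classical processing, so they are unaffected.

\subsection{Composition and Applications}

Classically, the privacy loss of $k$ private algorithms grows like $\sqrt k$ \cite{DRV}. Open Problem 8 of \cite{AR} asks whether damage behaves in the same way, at least for the gentle measurements that come from DP. The difficulty is that after one measurement the state is no longer a product state. We show that the answer is yes for all DP measurements, even when they are chosen adaptively.

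\begin{theorem}[Advanced Composition]\label{thm:comp}
Fix $\eps_1,\ldots,\eps_k$, and let $\theta=\sqrt{n(\eps_1^2+\cdots+\eps_k^2)}$. Apply measurements $M_1,\ldots,M_k$ in sequence to a product state $\rho$, using their square-root implementations. Suppose that $M_j$ is $\eps_j$-DP on all states; it may depend on the earlier outcomes. Let $\rho_Y$ be the final state given the sequence $Y$ of outcomes. Then
\[
\left(\Ex_Y\td{\rho_Y-\rho}^2\right)^{1/2}\le
\begin{cases}
\theta/4+7\theta^2&\text{if $\rho$ is pure,}\\
\theta/2+28\theta^2&\text{in general.}
\end{cases}
\]
The same bound holds for the variation distance between the distribution of $Y$ and its distribution when each round receives a fresh copy of $\rho$.
\end{theorem}

By Markov's inequality, the whole sequence is $(O(\theta/\sqrt\delta),\delta)$-gentle on product states. The term $\theta/4$ is again sharp.

Section~\ref{sec:app} gives two uses of the added generality. First, any observable that depends weakly on each register can be estimated privately and gently, even if it is a sum of noncommuting many-register terms. Second, DP measurements are also gentle on entangled states prepared by shallow circuits.

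\subsection{Techniques}

\textbf{From DP to gentleness.} The square-root implementation is gentle on $\rho$ if the spectrum of each effect $E$, weighted by $\rho$, is concentrated multiplicatively. A variance bound for $\ln E$ does not give this, because conditioning on the outcome magnifies the upper tail exponentially. We instead bound the product $\Tr(\rho E)\Tr(\rho E^{-1})$. Kantorovich's inequality bounds the cost of removing one register from this product, and because it is an operator inequality, it can be applied to the registers one after another.

\medskip\noindent\textbf{Composition.} Each round moves the state vector by $O(\eps\sqrt n)$. We show that the mean of this movement, in a suitable sense, is only $O(\eps^2n)$, so the errors add like the steps of a random walk. This requires a fourth-order concentration bound for $\ln E$. We obtain it from two inequalities that feed into each other. One bounds a Lipschitz observable by the number of registers that have left their initial state. The other bounds that number, after the measurement, in terms of the observable $\ln E$.

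\medskip\noindent\textbf{Separations.} Our examples hide a destructive measurement in a part of the state space that product states barely detect.

\subsection{Related Work}

\textbf{Gentleness and DP.} Butucea, Johannes, and Stein \cite{BJS1,BJS2} sharpened the connection for a single register, and hence for tensor products of single-register measurements. In that setting they show that the square-root implementation of an $\eps$-DP measurement is $\tanh(\eps/4)$-gentle, and that gentleness implies DP for all $\alpha<\frac12$. Theorem~\ref{thm:main}(2) extends their leading constant to joint measurements on $n$ registers. Measurements that are DP on product states but not on all states appear in an appendix of \cite{AR}; the examples there are still gentle on product states. Recent work on composing quantum DP \cite{AN,GQ} concerns privacy loss rather than damage.

\medskip\noindent\textbf{Damage in shadow tomography.} The closest predecessor of Theorem~\ref{thm:comp} is the work of Chen, O'Donnell, Pelecanos, and Wright \cite{COPW}, which matches the best classical rates for online shadow tomography. They track damage with Pickl's excitation number \cite{Pickl}, and they obtain square-root accumulation for particular measurements that are functions of an average of single-register observables. We use the same operator. Our Lemma~\ref{lem:relative} extends their bound on the square of such an average to all Lipschitz observables. We do not improve their sample complexity.

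\medskip\noindent\textbf{Operator inequalities.} Quantum Lipschitz observables were introduced by De Palma, Marvian, Trevisan, and Lloyd \cite{DMTL}, and bounds on their variance in product states appear in \cite{DMRF,DFMO}. Matrix forms of Kantorovich's inequality are classical \cite{MO}. Mathias \cite{Mathias} showed that relative perturbation bounds for the matrix square root carry a factor logarithmic in the dimension. Lemma~\ref{lem:sqrt} replaces that factor by a quantity that depends on the vector.

\section{Preliminaries}

\subsection{Notation}

For positive semidefinite $X,Y$, write $X\approx_\eps Y$ if $e^{-\eps}Y\preceq X\preceq e^\eps Y$. This relation is preserved by positive linear maps and, for invertible operators, by inversion. We use the operator monotonicity of the logarithm \cite{Bhatia}: if $0\prec X\preceq Y$ then $\ln X\preceq\ln Y$. Trace distance does not increase under partial trace, and between pure states $u,v$ it equals $\sqrt{1-|\langle u|v\rangle|^2}$. We often write vectors without kets, and scalars in place of multiples of $I$.

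A unitary is \emph{local} if it acts on one register. Let $\mathcal T_i(X)$ be the average of $UXU^\dagger$ over Haar-random unitaries $U$ on register $i$. This operator acts trivially on register $i$.

Given a pure product state $\psi=\psi_1\otimes\cdots\otimes\psi_n$, write $\av X=\bra\psi X\ket\psi$. Let $P_i$ be the projector $\proj{\psi_i}$ on register $i$, and set
\[
Q_i=I-P_i,\qquad U_i=I-2Q_i,\qquad \exc v=\Big(\sum_{i=1}^n\norm{Q_iv}^2\Big)^{1/2}.
\]
The $U_i$ are commuting local unitaries that fix $\psi$. The quantity $\exc v^2$ is the expectation of the excitation number $N=\sum_iQ_i$. Thus $\exc\cdot$ is a seminorm, $\exc\psi=0$, and $\norm{(I-\proj\psi)v}\le\exc v$.

\subsection{Stable Operators}

\begin{definition}
An operator $E\succ0$ is \textbf{$\eps$-stable} if $E\approx_\eps UEU^\dagger$ for every local unitary $U$. A Hermitian $H$ is \textbf{$\Delta$-Lipschitz} if $\norm{H-UHU^\dagger}\le\Delta$ for every local unitary $U$.
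\end{definition}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:comp} use privacy only through stability. We discard zero effects. We also assume $\eps>0$, since a $0$-stable operator is a scalar.

\begin{lemma}\label{lem:stable}
If $M$ is $\eps$-DP on all states, then each of its effects is $\eps$-stable. If $E$ is $\eps$-stable, then:
\begin{enumerate}
\item[(1)] $\ln E$ is $\eps$-Lipschitz;
\item[(2)] $E\approx_\eps\mathcal T_i(E)$ for each $i$;
\item[(3)] $E\otimes I$ is $2\eps$-stable when each register is enlarged by its own ancilla.
\end{enumerate}
\end{lemma}

\begin{proof}
The states $\rho$ and $U^\dagger\rho U$ are neighbors for every $\rho$, so $E_y\approx_\eps UE_yU^\dagger$. The kernel of $E_y$ is therefore invariant under all local unitaries. These generate the full matrix algebra, so a nonzero $E_y$ is invertible.

Part (1) follows from operator monotonicity, and part (2) from averaging over $U$. For part (3), use part (2) twice, noting that $\mathcal T_i(E)\otimes I$ commutes with every unitary on the enlarged register $i$.
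\end{proof}

\begin{proposition}\label{prop:product}
A product measurement whose classical processing is $\eps$-DP is $\eps$-DP on all states. So is a product of projective measurements, followed by any classical processing, that is $\eps$-DP on product states.
\end{proposition}

\begin{proof}
Write $E_y=\sum_x\Pr[y\mid x]\,F^{(1)}_{x_1}\otimes\cdots\otimes F^{(n)}_{x_n}$, and fix $i$. Let $G$ be the same sum with $\Pr[y\mid x]$ replaced by its minimum over $x_i$. Then $G\preceq E_y\preceq e^\eps G$, and $G$ acts trivially on register $i$. Neighbors at register $i$ give $G$ the same expectation, which proves the first claim.

In the projective case, each possible string $x$ occurs with certainty on some product state, and for strings differing in one place these states can be taken to be neighbors. So the classical processing is $\eps$-DP.
\end{proof}

\section{Proof of Main Result}

\subsection{DP Implies Gentleness on Product States}

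Let $K=\cosh^2(\eps/2)$, so that $\ln K\le\eps^2/4$. Kantorovich's inequality says that a random variable $X$ with values in an interval $[a,e^\eps a]$, $a>0$, satisfies $\Ex[X]\Ex[1/X]\le K$. Here is a version for $n$ quantum registers.

\begin{lemma}[Tensorized Kantorovich Inequality]\label{lem:kant}
Let $E$ be $\eps$-stable and let $\rho$ be a product state. Then $\Tr(\rho E)\Tr(\rho E^{-1})$ is at most $K^n$ if $\rho$ is pure, and at most $K^{2n}$ in general.
\end{lemma}

\begin{proof}
First, if $X,Y\succ0$ and $X\approx_\eps Y$, then
\begin{equation}\label{eq:two}
\frac{X^{-1}+Y^{-1}}2\preceq K\left(\frac{X+Y}2\right)^{-1}.
\end{equation}
Indeed, multiplying on both sides by $Y^{1/2}$ gives the same inequality for the pair $Y^{-1/2}XY^{-1/2}$ and $I$. That is the scalar inequality $(1+x)(1+1/x)/4\le K$ for $e^{-\eps}\le x\le e^\eps$.

Now let $\rho=\proj\psi$. Define $E_0=E$ and $E_i=\frac12(E_{i-1}+U_iE_{i-1}U_i)$. Since the $U_j$ commute, the relation $E\approx_\eps U_iEU_i$ gives $E_{i-1}\approx_\eps U_iE_{i-1}U_i$. Apply \eqref{eq:two} to this pair and take the expectation in $\psi$. As $U_i\psi=\psi$, we get
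\[
\av{E_{i-1}^{-1}}\le K\av{E_i^{-1}},\qquad \av{E_{i-1}}=\av{E_i}.
\]
The operator $E_n$ commutes with every $U_i$, and hence with $P_1\cdots P_n=\proj\psi$. So $\psi$ is an eigenvector of $E_n$, with eigenvalue $\av E$. Therefore $\av{E^{-1}}\le K^n\av{E_n^{-1}}=K^n/\av E$.

For general $\rho$, diagonalize each factor. Then $\rho=\Ex_x\proj x$, where the $\ket x$ form a product basis and the coordinates $x_i$ are independent. Let $f(x)=\bra xE\ket x$. The pure case gives $\Tr(\rho E^{-1})\le K^n\Ex[1/f]$. By stability, changing one coordinate changes $f$ by a factor of at most $e^\eps$, and this remains true after averaging over other coordinates. Applying the scalar Kantorovich inequality to one coordinate at a time gives $\Ex[1/f]\le K^n/\Ex[f]=K^n/\Tr(\rho E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix an effect $E$ and a purification $\Psi$ of $\rho$. Let $X$ be the eigenvalue obtained by measuring $E$ in the state $\rho$. The purified post-measurement state is $\sqrt E\,\Psi/\sqrt{\Ex X}$, and its squared overlap with $\Psi$ is $(\Ex\sqrt X)^2/\Ex X$. By convexity of $t\mapsto t^{-1/2}$,
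\begin{equation}\label{eq:jensen}
\Ex\sqrt X\ge\left(\Ex[1/X]\right)^{-1/2}.
\end{equation}
By Lemma~\ref{lem:kant}, the squared overlap is thus at least $K^{-2n}$, and at least $K^{-n}$ if $\rho$ is pure. The squared damage is at most $1-K^{-2n}\le\eps^2n/2$ in general, and at most $1-K^{-n}\le\eps^2n/4$ for pure $\rho$.
\end{proof}

\subsection{Two Operator Estimates}

For the rest of this section, fix a pure product state $\psi$. Part (2) of Theorem~\ref{thm:main} and Theorem~\ref{thm:comp} both rest on the next two lemmas.

\begin{lemma}[Lipschitz Observables and Excitations]\label{lem:relative}
Let $H$ be $\Delta$-Lipschitz with $\av H=0$, and let $\lambda=\Delta\sqrt n>0$. Then $\norm{H\psi}\le\lambda/2$, and for every vector $v$,
\[
\norm{Hv}\le4\lambda\exc v+2\lambda\norm v.
\]
\end{lemma}

\begin{proof}
We have $\norm{[H,Q_i]}=\frac12\norm{[H,U_i]}\le\Delta/2$. Since $H\psi$ is orthogonal to $\psi$ and $Q_i\psi=0$, this gives $\norm{H\psi}\le\exc{H\psi}\le\lambda/2$. It also gives $\norm{[e^{-itH},Q_i]}\le|t|\Delta/2$, and so
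\begin{equation}\label{eq:flow}
\exc{e^{-itH}v}\le\exc v+\tfrac12|t|\lambda\norm v.
\end{equation}

Next we bound the quadratic form of $H$. Let $\mathcal E_i(X)=I_i\otimes\bra{\psi_i}X\ket{\psi_i}$. These maps are commuting idempotents and do not increase the operator norm. Since $\mathcal E_i$ fixes $\mathcal T_i(H)$ and $\norm{H-\mathcal T_i(H)}\le\Delta$, we have $\norm{H-\mathcal E_i(H)}\le2\Delta$. Put
\[
D_i=\mathcal E_1\cdots\mathcal E_{i-1}\big(H-\mathcal E_i(H)\big).
\]
Then $\sum_iD_i=H-\av H=H$ and $\norm{D_i}\le2\Delta$. Also $\mathcal E_i(D_i)=0$, so $P_iD_iP_i=0$ and $D_i=Q_iD_i+P_iD_iQ_i$. By Cauchy--Schwarz,
\begin{equation}\label{eq:form}
|\bra vH\ket v|\le4\Delta\norm v\sum_i\norm{Q_iv}\le4\lambda\norm v\exc v.
\end{equation}

To pass from the quadratic form to $\norm{Hv}$, we localize $v$ in the spectrum of $H$. Let $g$ be the square root of the normal density with mean $0$ and variance $\lambda^2$, and let $v_s=g(s-H)v$ for $s\in\mathbb R$. The spectral theorem gives
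\[
\int s^2\norm{v_s}^2ds=\norm{Hv}^2+\lambda^2\norm v^2,\qquad
\int\norm{(s-H)v_s}^2ds=\lambda^2\norm v^2.
\]
The Fourier transform of $s\mapsto v_s$ is $\hat g(t)e^{-itH}v$, where $|\hat g|^2$ is the normal density with variance $1/(4\lambda^2)$. By Plancherel's theorem, \eqref{eq:flow}, and Minkowski's inequality,
\[
\left(\int\exc{v_s}^2ds\right)^{1/2}\le\exc v+\tfrac14\norm v.
\]
Finally, $s\norm{v_s}^2=\bra{v_s}H\ket{v_s}+\bra{v_s}(s-H)\ket{v_s}$, so \eqref{eq:form} gives
\[
|s|\norm{v_s}\le4\lambda\exc{v_s}+\norm{(s-H)v_s}.
\]
Taking $L^2$ norms in $s$ yields $\norm{Hv}\le4\lambda(\exc v+\frac14\norm v)+\lambda\norm v$.
\end{proof}

\begin{lemma}[Perturbing a Square Root]\label{lem:sqrt}
Let $A,B\succ0$ with $A^2\approx_\eps B^2$. Then for every vector $u$,
\[
\norm{(A-B)u}\le2\sinh(\eps/2)\left(\norm{Bu}+\tfrac14\norm{(\ln B)Bu}\right).
\]
\end{lemma}

\begin{proof}
The singular values of $T=AB^{-1}$ lie in $[e^{-\eps/2},e^{\eps/2}]$. So by the singular value decomposition, the operator
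\[
Z=T-(T^\dagger)^{-1}=AB^{-1}-A^{-1}B
\]
has norm at most $2\sinh(\eps/2)$. If $\ket a$ and $\ket b$ are eigenvectors of $A$ and $B$, with eigenvalues $a$ and $b$, then
\[
\bra a(A-B)B^{-1}\ket b=\frac{a-b}b\langle a|b\rangle=\frac a{a+b}\bra aZ\ket b.
\]
The standard integral $\int_{\mathbb R}\frac{\sin(tx)}{\sinh(\pi t)}dt=\tanh(x/2)$ gives
\[
\frac a{a+b}-\frac a{a+1}
=\frac12\left(\tanh\frac{\ln(a/b)}2-\tanh\frac{\ln a}2\right)
=\frac1{2i}\int_{\mathbb R}\frac{a^{it}(b^{-it}-1)}{\sinh(\pi t)}dt.
\]
(The real part of the last integrand is odd.) Hence
\[
(A-B)B^{-1}=A(A+1)^{-1}Z+\frac1{2i}\int_{\mathbb R}\frac{A^{it}Z(B^{-it}-1)}{\sinh(\pi t)}dt.
\]
Apply this to $w=Bu$. The lemma follows from $\norm{(B^{-it}-1)w}\le|t|\norm{(\ln B)w}$ and $\int_{\mathbb R}\frac t{\sinh(\pi t)}dt=\frac12$.
\end{proof}

\subsection{The Sharp Constant}

\begin{lemma}[Fourth-Order Concentration]\label{lem:fourth}
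Let $E$ be $\eps$-stable with $\av E=1$. Let $A=\sqrt E$, and suppose that $\eta=\eps\sqrt n\le1$. Then
\begin{align}
\norm{(A-1)\psi}&\le\eta/4+4\eta^2,\label{eq:step}\\
\norm{(A-1)^2(A+1)^{-1}\psi}&\le3\eta^2/2.\label{eq:rem}
\end{align}
\end{lemma}

\begin{proof}
Let $L=\ln A$, which is $(\eps/2)$-Lipschitz. By Jensen's inequality and Lemma~\ref{lem:kant},
\[
-\eta^2/4\le-\ln\av{E^{-1}}\le2\av L\le\ln\av E=0.
\]
So $|\av L|\le\eta^2/8$. Lemma~\ref{lem:relative}, applied to $L-\av L$ with $\lambda=\eta/2$, now gives
\begin{equation}\label{eq:L}
\norm{L\psi}\le\tfrac14\eta+\tfrac18\eta^2,\qquad
\norm{Lv}\le2\eta\exc v+\tfrac98\eta\norm v\quad\text{for all }v.
\end{equation}

Let $\varphi=A\psi$, which is a unit vector. Apply Lemma~\ref{lem:sqrt} with $B=U_iAU_i$ and $u=\psi$. Here $(A-B)\psi=2Q_i\varphi$, $B\psi=U_i\varphi$, and $(\ln B)B\psi=U_iL\varphi$. Therefore
\[
\norm{Q_i\varphi}\le\sinh(\eps/2)\left(1+\tfrac14\norm{L\varphi}\right).
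\]
Since $\eps\le1$, we have $\sinh(\eps/2)\le0.53\eps$. Summing squares over $i$, and using \eqref{eq:L} with $\eta\le1$, we obtain
\[
\exc\varphi\le0.53\eta\left(\tfrac{41}{32}+\tfrac12\exc\varphi\right)\le0.68\eta+0.27\exc\varphi.
\]
Thus $\exc{\varphi-\psi}=\exc\varphi\le\eta$.

By \eqref{eq:jensen} and Lemma~\ref{lem:kant}, $\av A\ge K^{-n/2}\ge1-\eta^2/8$. So $\norm{\varphi-\psi}^2=2-2\av A\le\eta^2/4$. Taking $v=\varphi-\psi$ in \eqref{eq:L} yields
\begin{equation}\label{eq:key}
\norm{(\ln A)(A-1)\psi}\le2\eta^2+\tfrac9{16}\eta^2\le3\eta^2.
\end{equation}

For all $x>0$ we have
\[
0\le x-1-\ln x\le(x-1)\ln x,\qquad
0\le\frac{(x-1)^2}{x+1}\le\tfrac12(x-1)\ln x.
\]
The first upper bound is equivalent to $x-1\le x\ln x$, and the second follows from $\frac{x-1}{x+1}=\tanh(\frac12\ln x)$. The first pair of inequalities and \eqref{eq:key} give $\norm{(A-1)\psi}\le\norm{L\psi}+3\eta^2$, which proves \eqref{eq:step}. The second pair and \eqref{eq:key} give \eqref{eq:rem}.
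\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The claim is vacuous if $\eps\sqrt n>1$. Otherwise, rescale the effect so that $\av E=1$. The post-measurement state is $A\psi$, and the damage is $\norm{(I-\proj\psi)A\psi}\le\norm{(A-1)\psi}$. Now use \eqref{eq:step}.
\end{proof}

\section{Advanced Composition}

We first collect the estimates of Lemma~\ref{lem:fourth} over all the outcomes of one measurement.

\begin{lemma}[Step Size and Drift]\label{lem:drift}
Let $M$ have $\eps$-stable effects $E_y$, with $\eta=\eps\sqrt n\le1$, and let $\psi$ be a pure product state. Put $A_y=\sqrt{E_y}$ and $a_y=\sqrt{\av{E_y}}$. Then
\[
\Big(\sum_y\norm{(A_y-a_y)\psi}^2\Big)^{1/2}\le\frac\eta4+4\eta^2,\qquad
\Big\|\sum_yA_y(A_y-a_y)\psi\Big\|\le\frac32\eta^2.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:step}, applied to each $E_y/a_y^2$, together with $\sum_ya_y^2=1$.

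For the second, let $r_y=(A_y-a_y)^2(A_y+a_y)^{-1}\psi$. By \eqref{eq:rem}, $\norm{r_y}\le\frac32a_y\eta^2$. Since $\sum_yA_y^2=I$ and $\sum_ya_y^2=1$,
\[
\sum_yA_y(A_y-a_y)\psi=\frac12\sum_y(A_y-a_y)^2\psi=\frac12\sum_y(A_y+a_y)r_y.
\]
The maps $(r_y)_y\mapsto\sum_yA_yr_y$ and $(r_y)_y\mapsto\sum_ya_yr_y$ are adjoints of isometries. So the right side has norm at most $(\sum_y\norm{r_y}^2)^{1/2}\le\frac32\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By conditioning on its randomness, we may assume that the rule for choosing measurements is deterministic. Suppose first that $\rho=\proj\psi$. We may assume $\theta\le1$, and then each $\eta_j=\eps_j\sqrt n$ is at most $1$.

Let $h$ be a history of $j$ outcomes. Let $\varphi_h$ be the unnormalized state that results from $h$, so that $q_h=\norm{\varphi_h}^2$ is the probability of $h$. Let $p_h$ be the probability of $h$ when each round receives a fresh copy of $\psi$. Define
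\[
e_h=\varphi_h-\sqrt{p_h}\,\psi,\qquad s_j^2=\sum_{|h|=j}\norm{e_h}^2,
\]
so that $s_0=0$.

Take a history $h$ of length $j-1$, and let $A_y,a_y$ be as in Lemma~\ref{lem:drift} for the measurement chosen after $h$. Then $\varphi_{hy}=A_y\varphi_h$ and $\sqrt{p_{hy}}=a_y\sqrt{p_h}$, so
\[
e_{hy}=A_ye_h+\sqrt{p_h}\,(A_y-a_y)\psi.
\]
Using $\sum_yA_y^2=I$, we get
\[
\sum_y\norm{e_{hy}}^2=\norm{e_h}^2+p_h\sum_y\norm{(A_y-a_y)\psi}^2+2\sqrt{p_h}\operatorname{Re}\Big\langle e_h\Big|\sum_yA_y(A_y-a_y)\psi\Big\rangle.
\]
Both sums on the right involve only the original state $\psi$, so Lemma~\ref{lem:drift} applies to them. Summing over $h$ and using Cauchy--Schwarz,
\[
s_j^2\le s_{j-1}^2+b_j^2+3\eta_j^2s_{j-1},\qquad\text{where }b_j=\eta_j/4+4\eta_j^2.
\]
Let $s=\max_js_j$ and $b=(\sum_jb_j^2)^{1/2}$, so that $b\le\theta/4+4\theta^2$. Summing over $j$ gives $s^2\le b^2+3\theta^2s$. Hence $s\le b+3\theta^2\le\theta/4+7\theta^2$.

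The damage after a complete history $Y$ is
\[
\frac{\norm{(I-\proj\psi)\varphi_Y}}{\sqrt{q_Y}}\le\frac{\norm{e_Y}}{\sqrt{q_Y}},
\]
so its mean square is at most $s^2$. Also $|\sqrt{q_Y}-\sqrt{p_Y}|\le\norm{e_Y}$, so Cauchy--Schwarz gives $\frac12\sum_Y|q_Y-p_Y|\le s$.

If $\rho$ is mixed, purify each register separately. By Lemma~\ref{lem:stable}(3), the argument above applies with $2\theta$ in place of $\theta$. Discarding the ancillas changes no outcome probability and cannot increase the damage.
\end{proof}

\section{Separating Examples}

Let $\tr$ denote the trace divided by the dimension. Several of our lower bounds use the following form of the standard tradeoff between information and disturbance (compare \cite{Banaszek}).

\begin{lemma}\label{lem:basis}
Let $\Lambda$ implement an effect $E$, and let $\{\ket x\}$ be an orthonormal basis with $p_x=\bra xE\ket x>0$ for all $x$. Let $w_x=\bra x\sqrt E\ket x$, and let $F_x=\bra x\Lambda(\proj x)\ket x/p_x$. Then the damage to $\ket x$ is at least $1-F_x$, and
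\[
\sum_x\frac{p_x}{w_x}F_x\le\Tr\sqrt E.
\]
In particular, if $E$ is a multiple of a projector of rank $r$, then $\sum_xF_x\le r$.
\end{lemma}

\begin{proof}
The damage bound follows by measuring $\proj x$. Stacking the Kraus operators of $\Lambda$ and taking a polar decomposition shows that $\Lambda(\rho)=\Gamma(\sqrt E\rho\sqrt E)$ for some channel $\Gamma$. By Cauchy--Schwarz, $\sqrt E\proj x\sqrt E\preceq w_x\sqrt E$. Hence $p_xF_x\le w_x\bra x\Gamma(\sqrt E)\ket x$. Divide by $w_x$ and sum over $x$.
\end{proof}

\subsection{Optimality of the Constants}

\emph{Randomized response} measures each of $n$ qubits in the computational basis, and reports each result correctly with probability $e^\eps/(1+e^\eps)$. By Proposition~\ref{prop:product}, it is $\eps$-DP on all states.

\begin{proposition}\label{prop:tight}
If an implementation of randomized response with one Kraus operator per outcome is $\alpha$-gentle on pure product states, then
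\[
\alpha^2\ge1-\left(\frac{1+\sech(\eps/2)}2\right)^n=\frac{\eps^2n}{16}-O(\eps^4n^2).
\]
Also, $k$ rounds of its square-root implementation cause mean squared damage $\theta^2/16-O(\theta^4)$ to $\ket+^{\otimes n}$, where $\theta=\eps\sqrt{nk}$.
\end{proposition}

\begin{proof}
One of the effects $E$ is proportional to $\operatorname{diag}(e^{\eps/2},e^{-\eps/2})^{\otimes n}$. In the basis $\{\ket+,\ket-\}^{\otimes n}$ we have $p_x=\tr E$ and $w_x=\tr\sqrt E$ for all $x$. By Lemma~\ref{lem:basis}, some $x$ has
\[
F_x\le\frac{(\tr\sqrt E)^2}{\tr E}=\left(\frac{\cosh^2(\eps/4)}{\cosh(\eps/2)}\right)^n=\left(\frac{1+\sech(\eps/2)}2\right)^n.
\]
The post-measurement state is pure, so the squared damage is $1-F_x$.

Averaged over outcomes, one round of the square-root implementation multiplies the off-diagonal entries of each qubit by $\sech(\eps/2)$. The mean squared damage after $k$ rounds is therefore $1-\big((1+\sech^k(\eps/2))/2\big)^n$.
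\end{proof}

\subsection{Privacy on Product States Is Not Enough}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(1)]
Let $m=n/2$, and group the $m$-dimensional registers into $m$ pairs. Let $\Phi$ be the projector onto $m^{-1/2}\sum_a\ket{aa}$. Write $\bar u$ for the complex conjugate of $u$.

We use two familiar isotropic states. If $u$ is a Haar-random unit vector, and $v$ is a uniformly random unit vector orthogonal to $u$, then
\[
\omega:=\Ex\big[\proj u\otimes\proj{\bar u}\big]=\frac{I+m\Phi}{m(m+1)},\qquad
\tau:=\Ex\big[\proj u\otimes\proj{\bar v}\big]=\frac{I-\Phi}{m^2-1}.
\]
The first identity is the partial transpose of $\Ex[\proj u^{\otimes2}]=(I+\mathrm{SWAP})/(m(m+1))$. The second follows from the first, since $\Ex[\proj v\mid u]=(I-\proj u)/(m-1)$. Note that
\begin{equation}\label{eq:dom}
\omega=(1-1/m)\tau+\Phi/m\succeq(1-1/m)\tau.
\end{equation}

\medskip\noindent\textbf{The measurement.} For each pair independently, choose a Haar-random basis. Measure the first register in that basis and the second in the conjugate basis. Accept if the two results differ in every pair. This measurement is LOCC, and in fact needs only shared randomness. For one pair, the effect for different results is $I-m\omega=\frac m{m+1}(I-\Phi)$. So the accepting effect is $cG$, where
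\[
G=(I-\Phi)^{\otimes m},\qquad c=\left(\frac m{m+1}\right)^m\in\left[\frac1e,\frac49\right].
\]

\medskip\noindent\textbf{Privacy.} On a product state,
\[
\Tr(G\rho)=\prod_{j=1}^m\left(1-\frac{\Tr(\rho_{2j-1}\rho_{2j}^T)}m\right),
\]
and each factor lies in $[1-1/m,1]$. So changing one register changes the acceptance probability by a factor of at most $m/(m-1)$, and by an additive amount of at most $1/(2m)$. The rejection probability is at least $\frac12$, so it changes by a factor of at most $1+1/m$. Thus the measurement is $\eps$-DP on product states with $\eps=\ln\frac m{m-1}\le\frac4n$.

\medskip\noindent\textbf{Damage.} Let $q=(1-1/m)^m$, which lies in $[\frac14,\frac1e]$. The state $\tau^{\otimes m}$ is a mixture of pure product states on which $G$ has expectation $1$. The state $\omega^{\otimes m}$ is a mixture of pure product states on which $G$ has expectation $q$. By \eqref{eq:dom}, $\omega^{\otimes m}\succeq q\,\tau^{\otimes m}$.

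Suppose that some $\alpha$-gentle measurement has acceptance probability within $\gamma<c$ of ours on all product states, and let $\Lambda$ be its accepting map. Applying gentleness to each component of the two mixtures gives
\[
\Tr\big(G\Lambda(\tau^{\otimes m})\big)\ge(c-\gamma)(1-\alpha),\qquad
\Tr\big(G\Lambda(\omega^{\otimes m})\big)\le(cq+\gamma)(q+\alpha).
\]
Since $\Lambda$ is positive, the second trace is at least $q$ times the first. Hence
\begin{equation}\label{eq:contra}
\left(1+\frac\gamma{cq}\right)(q+\alpha)\ge\left(1-\frac\gamma c\right)(1-\alpha).
\end{equation}
For $\gamma=\frac1{50}$ and $\alpha=\frac15$, the left side is less than $0.70$ and the right side is more than $0.75$. This is a contradiction.

\medskip\noindent\textbf{A product measurement.} By Carath\'eodory's theorem, we can replace the Haar measure on bases by a finitely supported distribution $\pi$ without changing the effect. Now let each register choose its own basis independently, with probability proportional to $\sqrt\pi$; the second register of each pair conjugates its choice. Accept if, in every pair, the two choices agree and the two results differ. This is a product measurement, and its accepting effect is $c'G$ for some $0<c'\le c$. The privacy bound is unchanged. Inequality \eqref{eq:contra}, with $c'$ in place of $c$ and $\gamma=0$, gives $\alpha\ge(1-q)/2>0.3$.
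\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(2)]
Let $n=3m$. In terms of the Pauli matrices, put
\[
R_0=\frac{X^{\otimes3}+Y^{\otimes3}+Z^{\otimes3}}{\sqrt3},\qquad R=R_0^{\otimes m},\qquad\Pi=\frac{I+R}2.
\]
The three terms of $R_0$ anticommute, so $R^2=I$. Also $\Tr R=0$, so $\Pi$ is a projector of rank $2^{n-1}$. Our measurement is $\{\Pi,I-\Pi\}$.

Any three Bloch vectors satisfy $|x_1x_2x_3+y_1y_2y_3+z_1z_2z_3|\le1$, by Cauchy--Schwarz. So $|\Tr(R\rho)|\le3^{-m/2}=\mu$ on product states, which gives the claimed acceptance probabilities. By Lemma~\ref{lem:basis}, for any implementation some computational basis state has $F_x\le\frac12$, and therefore damage at least $\frac12$.

Now let $E$ be an effect whose expectation is within $\mu/4$ of that of $\Pi$ on all product states. The three-qubit states $(I\pm R_0/\sqrt3)/8$ are separable, since they are averages of the states $(I\pm P^{\otimes3})/8$ over $P\in\{X,Y,Z\}$. Take tensor products of $m$ of them, with random signs whose product is fixed. This shows that $\sigma_\pm=(I\pm\mu R)/2^n$ are separable. Since $\Tr(\Pi(\sigma_+-\sigma_-))=\mu$, we get
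\[
2\mu\tr(ER)=\Tr(E(\sigma_+-\sigma_-))\ge\mu/2.
\]
Let $A=\sqrt E$ and $a=\tr A$. Using $\tr R=0$, Cauchy--Schwarz, and $0\preceq A+a\preceq2$,
\[
\tfrac14\le\tr\big((A^2-a^2)R\big)\le2\sqrt{\tr\big((A-a)^2\big)}=2\sqrt{\tr E-a^2}.
\]
In the computational basis, every $p_x$ is within $\mu$ of $\frac12$, and so is $\tr E$. Thus $a^2\le\frac12+\mu-\frac1{64}$. Since $w_x\le\sqrt{p_x}$, Lemma~\ref{lem:basis} gives an $x$ with
\[
F_x^2\le\frac{1/2+\mu-1/64}{1/2-\mu}=\frac{31}{32}+O(\mu).
\]
For large $n$, the damage to $\ket x$ therefore exceeds $\frac1{100}$.
\end{proof}

\subsection{Approximate Privacy Is Not Enough}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(3)]
Choose one of the $4^n$ Pauli strings $P$ uniformly at random, measure it, and output $P$ together with the observed sign. Let $\gamma=2^{-n/3}$. Every state satisfies $\sum_P\Tr(P\rho)^2\le2^n$, so $|\Tr(P\rho)|>\gamma$ for at most a $\gamma$ fraction of the strings. For any two states, the ratio of outcome probabilities is thus at most $(1+\gamma)/(1-\gamma)$, except with probability $2\gamma$. This proves the privacy claim.

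With probability $1-2^{-n}$, the string $P$ is not diagonal. Each of its two effects is then a multiple of a projector of rank $2^{n-1}$, and has the same probability on all computational basis states. By Lemma~\ref{lem:basis}, the damage given such an outcome, averaged over these states, is at least $\frac12$. So some basis state has expected damage at least $(1-2^{-n})/2\ge\frac38$. An $(\alpha,\delta)$-gentle implementation has expected damage at most $\alpha+\delta$, and $\frac16+\frac16<\frac38$.
\end{proof}

\section{Applications}\label{sec:app}

Our first application supplies natural DP measurements that act jointly on the registers. Cauchy noise was used for classical DP in \cite{NRS}. It is useful here because the reciprocal of its density is a square, which makes operator comparisons easy.

\begin{corollary}[Estimating Lipschitz Observables]
Let $H$ be $\Delta$-Lipschitz. Consider the measurement that samples an eigenvalue of $H$, adds Cauchy noise of scale $s$, and reports which of finitely many intervals contains the result. It is $(4\Delta/s)$-DP on all states, and hence $(\Delta\sqrt{8n}/s)$-gentle on product states.
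\end{corollary}

\begin{proof}
The effects are integrals over $y$ of $f_y(H)=\frac s\pi((H-y)^2+s^2)^{-1}$. Fix a register $j$ and let $H'=\mathcal T_j(H)$, so that $\norm{H-H'}\le\Delta$. For every vector $v$,
\[
\norm{(H-y+is)v}\le\norm{(H'-y+is)v}+\Delta\norm v\le(1+\Delta/s)\norm{(H'-y+is)v}.
\]
The same holds with $H$ and $H'$ exchanged. Squaring and inverting gives $f_y(H)\approx_{2\Delta/s}f_y(H')$. Since $f_y(H')$ acts trivially on register $j$, it has the same expectation on any two neighbors at that register. This proves privacy, and Theorem~\ref{thm:main} gives gentleness.
\end{proof}

For a Hamiltonian $H=\sum_ah_a$, one can take $\Delta$ to be twice the largest total norm of the terms that touch a single register. As an example, the average of the swap operators over all pairs of registers is $(4/n)$-Lipschitz, and its expectation on $\rho^{\otimes n}$ is the purity $\Tr\rho^2$. Theorem~\ref{thm:comp} applies to adaptive sequences of such measurements.

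Our second application goes beyond product states.

\begin{corollary}[Shallow Circuits]
Let $M$ be $\eps$-DP on all states. Its square-root implementation is $2^t\eps\sqrt{2n}$-gentle on all states $W\rho W^\dagger$, where $\rho$ is a product state and $W$ is a depth-$t$ circuit of two-register gates.
\end{corollary}

\begin{proof}
Let $E$ be an effect and $U$ a local unitary. The unitary $V=WUW^\dagger$ acts on a set $S$ of at most $2^t$ registers. Apply $\mathcal T_i$ to $E$ for each $i\in S$ in turn. Each step preserves $\eps$-stability, so by Lemma~\ref{lem:stable}(2), the result $E'$ satisfies $E\approx_{2^t\eps}E'$. Since $E'$ commutes with $V$, we get $E\approx_{2^{t+1}\eps}VEV^\dagger$. So $W^\dagger EW$ is $2^{t+1}\eps$-stable, and its square root is $W^\dagger\sqrt EW$. Now apply the proof of Theorem~\ref{thm:main}(1) to $W^\dagger EW$ and $\rho$.
\end{proof}

\section{Open Problems}

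\begin{enumerate}
\item[(1)] What is the optimal leading constant in Theorem~\ref{thm:main} for mixed product states?
\item[(2)] Theorem~\ref{thm:comp} gives damage $O(\theta/\sqrt\delta)$ except with probability $\delta$. What is the best dependence on $\delta$, and can other implementations improve it?
\item[(3)] Theorem~\ref{thm:comp} controls damage and accuracy, but gives no multiplicative privacy guarantee for the sequence of outcomes. Are there implementations that provide one?
\item[(4)] Our results are information-theoretic. For which efficient DP measurements can a gentle implementation also be made efficient?
\item[(5)] Does Theorem~\ref{thm:sep}(1), with its constant approximation error, hold for qubits?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AR} S.~Aaronson and G.~N.~Rothblum. Gentle measurement of quantum states and differential privacy. In \emph{Proc.\ STOC}, 2019. arXiv:1904.08747.

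\bibitem{AN} D.~Alabi and T.~Nuradha. When does quantum differential privacy compose? arXiv:2601.00337, 2026.

\bibitem{Banaszek} K.~Banaszek. Fidelity balance in quantum operations. \emph{Phys.\ Rev.\ Lett.}, 86:1366, 2001.

\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BJS1} C.~Butucea, J.~Johannes, and H.~Stein. Sample-optimal learning of quantum states using gentle measurements. arXiv:2505.24587, 2025.

\bibitem{BJS2} C.~Butucea, J.~Johannes, and H.~Stein. Locally gentle state certification for high dimensional quantum systems. arXiv:2602.04550, 2026.

\bibitem{COPW} S.~Chen, R.~O'Donnell, A.~Pelecanos, and J.~Wright. Online shadow tomography matching the classical bounds. arXiv:2607.29686, 2026.

\bibitem{DFMO} G.~De~Palma, M.~Fanizza, C.~Mowry, and R.~O'Donnell. Non-iid hypothesis testing: from classical to quantum. arXiv:2510.06147, 2025.

\bibitem{DMRF} G.~De~Palma, M.~Marvian, C.~Rouz\'e, and D.~Stilck Fran\c{c}a. Limitations of variational quantum algorithms: a quantum optimal transport approach. \emph{PRX Quantum}, 4:010309, 2023.

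\bibitem{DMTL} G.~De~Palma, M.~Marvian, D.~Trevisan, and S.~Lloyd. The quantum Wasserstein distance of order 1. \emph{IEEE Trans.\ Inf.\ Theory}, 67(10), 2021.

\bibitem{DRV} C.~Dwork, G.~N.~Rothblum, and S.~Vadhan. Boosting and differential privacy. In \emph{Proc.\ FOCS}, 2010.

\bibitem{GQ} J.~Guan and Y.~Qin. Parallel composition of quantum differential privacy: the role of measurement restrictions. arXiv:2612.30440, 2026.

\bibitem{MO} A.~W.~Marshall and I.~Olkin. Matrix versions of the Cauchy and Kantorovich inequalities. \emph{Aequationes Math.}, 40, 1990.

\bibitem{Mathias} R.~Mathias. A bound for the matrix square root with application to eigenvector perturbation. \emph{SIAM J.\ Matrix Anal.\ Appl.}, 18(4), 1997.

\bibitem{NRS} K.~Nissim, S.~Raskhodnikova, and A.~Smith. Smooth sensitivity and sampling in private data analysis. In \emph{Proc.\ STOC}, 2007.

\bibitem{Pickl} P.~Pickl. A simple derivation of mean field limits for quantum systems. \emph{Lett.\ Math.\ Phys.}, 97, 2011.

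\end{thebibliography}

\end{document}
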